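\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\title[Free vibrations without the Ambrosetti--Rabinowitz condition]{Free vibrations of a nonlinear string without the Ambrosetti--Rabinowitz condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study time-periodic solutions of the string equation
$$u_{tt}-u_{xx}+f(u)=0,\qquad u(0,t)=u(\pi,t)=0,$$
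where $f$ is continuous and nondecreasing and $f(0)=0$. The theorems of Rabinowitz and of Brezis, Coron and Nirenberg require, besides superlinearity, an inequality of Ambrosetti--Rabinowitz type. We remove this inequality for every odd $f$, and for every $f$ with $|f(2s)|\le L(1+|f(-s)|)$. In both classes the result is sharp: there are solutions of arbitrarily large action for every period in $\pi\mathbb Q$ if and only if $\limsup_{|s|\to\infty}f(s)/s=\infty$. The proof combines a nonlocal perturbation of the dual action with an a priori estimate for solutions of bounded Morse index, obtained by reparametrizing the characteristics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This paper is concerned with the problem
\begin{equation}\label{W}\tag{W}
\begin{cases}
u_{tt}-u_{xx}+f(u)=0, & 0<x<\pi,\ t\in\R,\\
u(0,t)=u(\pi,t)=0,\\
u(x,t+T)=u(x,t),
\end{cases}
\end{equation}
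where $T>0$ is a rational multiple of $\pi$. It describes a string with fixed ends under a nonlinear restoring force, and its nontrivial solutions are called free vibrations. Problem \eqref{W} is a basic example of the search for periodic orbits of an infinite dimensional Hamiltonian system. Its action functional is strongly indefinite, and the wave operator has an infinite dimensional kernel. The survey \cite{B} gives the history of the subject.

\subsection{Overview and motivation}
Put $F(s)=\int_0^sf$. Rabinowitz \cite{R78} found a free vibration for every such $T$ when $f$ is smooth and increasing, $f(s)=o(s)$ at zero, and the Ambrosetti--Rabinowitz condition
\begin{equation}\label{AR}\tag{AR}
sf(s)\ge\mu F(s)>0\quad\text{for some $\mu>2$ and all large $|s|$}
\end{equation}
holds. Brezis, Coron and Nirenberg \cite{BCN} gave a dual proof for continuous nondecreasing $f$ such that $f(s)/s\to\infty$ as $|s|\to\infty$ and
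\begin{equation}\label{BCN}\tag{BCN}
\tfrac12sf(s)-F(s)\ge\alpha|f(s)|-C\quad\text{for some }\alpha>0.
\end{equation}
Coron \cite{C} avoided the kernel by working with symmetric functions, which allowed him to treat nonmonotone $f$. Under \eqref{AR}, Rabinowitz \cite{R84} obtained solutions of arbitrarily large amplitude. Later work deals with forced equations \cite{T}, odd nonlinearities \cite{DLW} and periodic boundary conditions \cite{F}, and replaces \eqref{AR} by nonquadraticity conditions in strongly indefinite problems \cite{CM}. Solutions of small amplitude, whose frequencies are close to the linear ones, form a separate theory \cite{BB,CW}.

To our knowledge, every theorem on superlinear free vibrations of arbitrary rational period contains a hypothesis which bounds $\frac12sf(s)-F(s)$ from below. The reason is that the action of a solution is the integral of this quantity, and the a priori bounds are read off from it. Superlinearity gives no such bound. For instance,
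\begin{equation}\label{example}
f(s)=s\log(e+s^2)\bigl(3+\sin\log(1+s^2)\bigr)
\end{equation}
is odd, analytic, increasing and superlinear, but
$$\tfrac12sf(s)-F(s)=\tfrac12s^2\log|s|\,\bigl(\sin\log s^2+\cos\log s^2\bigr)+O(s^2)\quad\text{as }|s|\to\infty .$$
The usual substitute for \eqref{AR} is the monotonicity trick \cite{J,St}. It applies to $\lambda f$ for almost every $\lambda$, and so says nothing about a given equation.

\subsection{Open question}
The abstract of \cite{BCN} describes monotonicity and superlinearity as the essential assumptions. It is natural to ask whether they are the only ones needed.

\begin{problem}
Let $f$ be continuous, nondecreasing and superlinear, with $f(0)=0$. Does \eqref{W} have free vibrations, even arbitrarily large ones, for every $T\in\pi\mathbb Q$, when neither \eqref{AR} nor \eqref{BCN} is assumed? In particular, is this so when $f$ is odd?
\end{problem}

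\section{Main results}
We answer this question affirmatively for all odd $f$, and without oddness under a doubling condition. In both cases we find the exact growth condition.

\subsection{Variational setting}
Our hypotheses are the following. The first is assumed throughout.
\begin{itemize}
\item[$(f_1)$] $f\in C(\R,\R)$ is nondecreasing and $f(0)=0$.
\item[$(f_2)$] $\limsup_{|s|\to\infty}f(s)/s=\infty$.
\end{itemize}

\begin{definition}
A solution of \eqref{W} is a function $u\in C^1([0,\pi]\times\R)$ which satisfies the boundary and periodicity conditions, and the equation in the sense of distributions. Its mean action is
$$\mathcal A(u)=\frac1{\pi T}\int_0^T\!\!\int_0^\pi\Bigl(\frac{u_t^2-u_x^2}2-F(u)\Bigr)=\frac1{\pi T}\int_0^T\!\!\int_0^\pi\Bigl(\frac12uf(u)-F(u)\Bigr).$$
\end{definition}

The only stationary solution is zero, so a solution with $\mathcal A(u)>0$ depends on time.

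We work in characteristic coordinates, in symmetry classes of the kind introduced by Coron \cite{C}. Let $Q=(0,1)^2$, and let $X\cong L^2(Q)$ be the space of $v\in L^2_{loc}(\R^2)$ with $v(\xi+1,\eta)=v(\xi,\eta+1)=-v(\xi,\eta)$. For $k\in\N$ set
$$E_k=\bigl\{v\in X:\ v(\eta,\xi)=-v(\xi,\eta),\ \ v(\xi+\tfrac1k,\eta+\tfrac1k)=v(\xi,\eta)\bigr\}.$$
With $\varsigma(s)=\sgn\sin\pi s$, the inverse of $\partial_\xi\partial_\eta$ on $X$ is
\begin{equation}\label{K}
Kv(\xi,\eta)=\frac14\int_{\xi-1}^\xi\int_{\eta-1}^\eta v=\frac14\int_Q\varsigma(\xi-\xi')\varsigma(\eta-\eta')v(\xi',\eta')\,d\xi'd\eta'.
\end{equation}
It multiplies $e^{i\pi(m\xi+n\eta)}$, with $m,n$ odd, by $-1/(\pi^2mn)$. Hence $K$ is compact and self-adjoint, has norm $\pi^{-2}$, and preserves $E_k$. Put $\chi=\varsigma(\xi-\eta)$ and consider the equation
\begin{equation}\label{E}
u=-Kv,\qquad v=\chi f(\chi u),\qquad u\in E_k\cap C(\R^2).
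\end{equation}
For odd $f$ we simply have $v=f(u)$. Since $u=0$ where $\xi-\eta\in\Z$, the function $v$ is continuous. Thus $u\in C^1$ and
\begin{equation}\label{grad}
u_\xi=-\frac12\int_{\eta-1}^\eta v(\xi,s)\,ds,\qquad u_\eta=-\frac12\int_{\xi-1}^\xi v(s,\eta)\,ds,\qquad u_{\xi\eta}=-v.
\end{equation}
If $f\in C^1$, then $v\in C^1$ with $\nabla v=f'(\chi u)\nabla u$, and $u\in C^2$. To a solution of \eqref{E} we attach the numbers
$$P=\int_QF(\chi u),\qquad \mathcal I(u)=\frac12\int_Quv-P .$$
Solutions of \eqref{E} give solutions of \eqref{W} with $T=2\pi/k$ in two ways.
\begin{itemize}
\item[(T1)] If $u\in E_k$ solves \eqref{E} for the nonlinearity $\pi^2f$, then $u\bigl(\frac{t+x}{2\pi},\frac{t-x}{2\pi}\bigr)$ solves \eqref{W}, with mean action $\pi^{-2}\mathcal I(u)$.
\item[(T2)] If $f$ is odd and $u\in E_1$ solves \eqref{E} for the nonlinearity $\pi^2k^{-2}f$, then $u\bigl(\frac{k(t+x)}{2\pi},\frac{k(t-x)}{2\pi}\bigr)$ solves \eqref{W}, with mean action $k^2\pi^{-2}\mathcal I(u)$.
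\end{itemize}

We call $f$ \emph{regular} if $f\in C^\infty$, $f(0)=0$, $\inf f'>0$, and $f'\le1$ outside a compact set. For regular $f$, with $F^*$ the Legendre transform of $F$, the dual action \cite{BCN,CE} is
$$J(v)=\Psi(v)+\frac12\langle Kv,v\rangle,\qquad \Psi(v)=\int_QF^*(\chi v),\qquad v\in E_k .$$

\begin{definition}
Let $f$ be regular and let $u\in E_k$ solve \eqref{E}. The index $i(u)$ is the largest dimension of a subspace of $E_k$ on which the form
$$\mathcal H(w)=\int_Q\frac{w^2}{f'(\chi u)}+\langle Kw,w\rangle$$
is negative definite.
\end{definition}

\subsection{Existence}
Our first theorem involves only two values of $F$.

\begin{theorem}[Existence]\label{T1}
There is an absolute constant $M$ with the following property. Let $f$ be odd and satisfy $(f_1)$, let $k\in\N$, and suppose that
$$F(\tau_0)\le\frac{k^2}{20}\tau_0^2\quad\text{and}\quad F(\tau)\ge Mk^2\tau^2\qquad\text{for some }0<\tau_0<\tau .$$
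Then \eqref{W} with $T=2\pi/k$ has a solution with $\mathcal A(u)\ge k^2\tau_0^2/20$.
\end{theorem}

The proof has to overcome two difficulties.
\begin{itemize}
\item[(1)] Nothing bounds the Palais--Smale sequences of $J$. We divide $J$ by a nonlocal factor depending on $\Psi(v)$. This produces either a solution, or a solution of a nearby equation which has prescribed size and index at most two. The alternative is related to Schechter's bounded mountain pass lemma \cite{Sc}. For Kirchhoff equations, Liu, Lou and Zhang \cite{LLZ} likewise gain boundedness from a nonlocal perturbation, which they then remove with a Pohozaev identity.
\item[(2)] The second case must be excluded. Morse indices have been used for a priori bounds in elliptic problems \cite{BL,BR}, and they play a central role for convex Hamiltonian systems \cite{E}. Here there is no elliptic regularity and no limit nonlinearity. We use instead the invariance of $\partial_\xi\partial_\eta$ under reparametrizations of $\xi$ and $\eta$. The first variation along these maps is a Pohozaev type identity on each characteristic. The second variation is a form which does not contain $f'$, and whose sign can be read off from the convexity of $F$.
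\end{itemize}

\subsection{Multiplicity}
For odd $f$ we can say exactly when large free vibrations exist.

\begin{theorem}[Multiplicity]\label{T2}
Let $f$ be odd and satisfy $(f_1)$. The following are equivalent.
\begin{itemize}
\item[(i)] $(f_2)$ holds.
\item[(ii)] For every positive $T\in\pi\mathbb Q$, problem \eqref{W} has solutions $u_n$ with $\mathcal A(u_n)\to\infty$, and hence with $\|u_n\|_\infty\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
No upper bound on the growth of $f$ and no condition at zero is imposed, and $f(s)/s$ need not tend to infinity. The solutions we construct are classical if $f\in C^1$. The theorem applies in particular to \eqref{example}.
\end{remark}

\subsection{Nonlinearities without symmetry}
Oddness can be replaced by the following condition.
\begin{itemize}
\item[$(f_3)$] There is $L\ge2$ such that $|f(2s)|\le L(1+|f(-s)|)$ for all $s\in\R$.
\end{itemize}

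\begin{theorem}[No symmetry]\label{T3}
If $f$ satisfies $(f_1)$ and $(f_3)$, then statements {\rm(i)} and {\rm(ii)} of Theorem \ref{T2} are equivalent.
\end{theorem}

\begin{remark}
An example is obtained by multiplying \eqref{example} by $2$ for $s<0$. We do not settle Problem 1 for nonlinearities which are not odd and also violate $(f_3)$.
\end{remark}

\subsection{Organization of this paper}
Section \ref{S3} contains the perturbation argument, the a priori estimate for odd $f$ and the proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S4} and \ref{S5}.

\medskip\noindent\textbf{Notations.}
\begin{itemize}
\item $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(Q)$, and $\|\cdot\|_p$ is the $L^p$ norm.
\item $C$ stands for positive constants whose values may vary.
\item When \eqref{E} is considered for a multiple of $f$, the quantities $v$, $F$, $P$, $\mathcal I(u)$ and $i(u)$ are formed with that multiple.
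\end{itemize}

\section{Existence}\label{S3}

\subsection{The perturbed problem}
In this subsection $f$ need not be odd. We use the finite dimensional mountain pass theorem with its Morse index bound.

\begin{theorem}[see \cite{LS} and {\cite[Chapter 10]{G}}]\label{MP}
Let $\Phi\in C^\infty(\R^d)$ tend to $+\infty$ at infinity, and let $c$ be the infimum of $\max_\gamma\Phi$ over all paths $\gamma$ from $x_0$ to $x_1$. If $c>\max\{\Phi(x_0),\Phi(x_1)\}$, then $\Phi$ has a critical point at level $c$ whose Hessian has at most one negative eigenvalue.
\end{theorem}

\begin{lemma}\label{lower}
For $v\in E_k$ we have $\langle Kv,v\rangle\ge-\frac1{2k}\|v\|_1^2$.
\end{lemma}

\begin{proof}
We may assume that $v$ is smooth. The function $s\mapsto Kv(\xi+s,\eta+s)$ has period $1/k$. Differentiating \eqref{K}, we see that its variation on $[0,1]$ is at most $\|v\|_1$. So it differs from its mean $\Pi Kv(\xi,\eta)$ by at most $\|v\|_1/(2k)$. The averaging operator $\Pi$ is the orthogonal projection onto the modes with $m+n=0$, on which $K$ is positive. Hence $\langle\Pi Kv,v\rangle\ge0$, and the lemma follows.
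\end{proof}

For $\tau>0$, the solutions that we shall have to exclude are those with
\begin{equation}\label{star}
i(u)\le2,\qquad \int_Quv\le4P,\qquad \tfrac14F(\tau)\le P\le F(\tau).
\end{equation}

\begin{proposition}\label{alt}
Let $f$ be regular, $k\in\N$ and $0<\tau_0<\tau$, and assume that
\begin{equation}\label{geom}
F(\pm\tau_0)<\tfrac k2\tau_0^2,\qquad F(\pm\tau)>12800\,k^2\tau^2 .
\end{equation}
Then one of the following holds.
\begin{itemize}
\item[(a)] Equation \eqref{E} has a solution $u\in E_k$ with $\mathcal I(u)\ge\frac k2\tau_0^2$ and $\|u\|_\infty\le F(\tau)+F(1)+F(-1)$.
\item[(b)] For some $\lambda\in[\frac{10}{11},1]$, equation \eqref{E} for the nonlinearity $\lambda f$ has a solution $u\in E_k$ satisfying \eqref{star}.
\end{itemize}
\end{proposition}

\begin{proof}
Put $c_0=\frac k2\tau_0^2$, $r=320k^2\tau$, $c_1=r\tau$ and $R=\frac12F(\tau)$, so that $R\ge20c_1$.

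\textbf{Step 1.} \emph{Geometry.}
We have $F^*(s)\ge\tau_0|s|-c_0$. By Lemma \ref{lower}, $J(v)\ge c_0$ whenever $\|v\|_1=2k\tau_0$. The function $\varphi=\cos(2\pi k(\xi+\eta))\sin(\pi(\xi-\eta))$ belongs to $E_k$ and satisfies
$$K\varphi=-\frac{\varphi}{\pi^2(4k^2-1)},\qquad|\varphi|\le1,\qquad\|\varphi\|_1\ge\|\varphi\|_2^2=\frac14 .$$
Since $F(s)\ge r|s|$ for $|s|\ge\tau$, we have $F^*\le r\tau$ on $[-r,r]$. Hence $J\le\Psi\le c_1$ on the segment from $0$ to $r\varphi$. Moreover $\|r\varphi\|_1>2k\tau_0$ and $J(r\varphi)\le r\tau-r^2/(32\pi^2k^2)<0$.

\textbf{Step 2.} \emph{The perturbed functional.}
Let $X_N$ be the space of trigonometric polynomials in $E_k$ with frequencies $|m|,|n|\le N$, where $N>2k$. Since $f$ is regular, $F^*(s)\ge s^2/4-C$. So $J|_{X_N}$ is smooth and coercive, and its set of critical values is closed. By Sard's theorem there are $c_*\in(0,c_0)$ and $\varepsilon\in(0,1)$ such that $[c_*,c_*+\varepsilon c_1]$ contains no critical value. Take a smooth nonincreasing function $\omega$ with $\omega=1$ on $(-\infty,R]$, $\omega=\varepsilon$ on $[2R,\infty)$ and $|\omega'|\le2/R$, and set
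$$\Phi(v)=\frac{J(v)-c_*}{\omega(\Psi(v))},\qquad v\in X_N .$$
This functional is coercive, and negative at $0$ and $r\varphi$. By Step 1 its mountain pass level $c$ lies in $[c_0-c_*,c_1-c_*]$. Let $v_N$ be the critical point given by Theorem \ref{MP}, and put $\mu_N=-c\,\omega'(\Psi(v_N))\in[0,\frac1{10}]$. The identity $J-c_*-c\,\omega(\Psi)=\omega(\Psi)(\Phi-c)$ gives
$$J(v_N)=c_*+c\,\omega(\Psi(v_N))\in(0,c_1],\qquad (J'+\mu_N\Psi')(v_N)=0\ \text{ on }X_N .$$
It also shows that the Hessian of $J+\mu_N\Psi$ at $v_N$ differs from a positive multiple of $\Phi''(v_N)$ by a form of rank at most one. Therefore
\begin{equation}\label{hessN}
(1+\mu_N)\int_Q(F^*)''(\chi v_N)\,w^2+\langle Kw,w\rangle
\end{equation}
has index at most two on $X_N$.

If $\Psi(v_N)\ge2R$, then $\mu_N=0$ and $c_*+\varepsilon c$ is a critical value of $J|_{X_N}$, which is impossible. So $\Psi(v_N)<2R$. If $\Psi(v_N)\le R$, then $\mu_N=0$ and $J(v_N)\ge c_0$.

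\textbf{Step 3.} \emph{The limit $N\to\infty$.}
Along a subsequence, $v_N\rightharpoonup v$ in $E_k$ and $\mu_N\to\mu$. Let $\bar v_N$ be the projection of $v$ onto $X_N$. As $K$ is compact and $\Psi'$ is Lipschitz,
$$\langle\Psi'(v_N)-\Psi'(\bar v_N),v_N-\bar v_N\rangle=-\Bigl\langle\frac{Kv_N}{1+\mu_N}+\Psi'(\bar v_N),\,v_N-\bar v_N\Bigr\rangle\to0 .$$
Since $\inf(F^*)''>0$, it follows that $v_N\to v$ strongly. Put $\lambda=1/(1+\mu)$ and $u=\chi f^{-1}(\chi v)\in E_k$. Then $u=-K(\lambda v)$, so $u$ is continuous and solves \eqref{E} for $\lambda f$. The forms \eqref{hessN} converge pointwise to the form $\mathcal H$ of this solution, and $\bigcup X_N$ is dense in $E_k$. Hence $i(u)\le2$.

Suppose that $\Psi(v_N)\le R$ for infinitely many $N$. Then $\lambda=1$ and $\mathcal I(u)=J(v)\ge c_0$. By \eqref{K} and Young's inequality, $\|u\|_\infty\le\|v\|_1\le\Psi(v)+F(1)+F(-1)$. This gives (a).

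Otherwise $\Psi=\Psi(v)\in[R,2R]$ and $0\le J(v)\le\Psi/20$. Consequently
$$\int_Quv=2\lambda(\Psi-J(v))\in\bigl[\tfrac32\Psi,2\Psi\bigr],\qquad\int_QF(\chi u)=\int_Quv-\Psi\in\bigl[\tfrac12\Psi,\Psi\bigr].$$
Multiplying by $\lambda$ we obtain (b).
\end{proof}

Now let $f$ satisfy only $(f_1)$. Put $g_n(s)=f(\max\{-n,\min\{s,n\}\})$. Convolve $g_n$ with a narrow even mollifier, subtract the value at zero and add $s/n$. This gives regular functions $f_n$ with
\begin{equation}\label{approx}
|f_n(s)-g_n(s)-s/n|\le1/n\qquad\text{for all }s\in\R .
\end{equation}
They converge to $f$ locally uniformly, and they are odd if $f$ is odd.

\begin{corollary}\label{cor}
Let $f$ satisfy $(f_1)$ and \eqref{geom}, with $0<\tau_0<\tau$. Then either \eqref{E} has a solution $u\in E_k$ with $\mathcal I(u)\ge\frac k2\tau_0^2$, or case {\rm(b)} of Proposition \ref{alt} holds for $f_n$ for all large $n$.
\end{corollary}

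\begin{proof}
Condition \eqref{geom} holds for $f_n$ when $n$ is large. If case (a) occurs infinitely often, the corresponding solutions are uniformly bounded. By \eqref{grad} they are uniformly Lipschitz, and a uniform limit is the required solution.
\end{proof}

\subsection{Reparametrization of the characteristics}
In this subsection $f$ is regular and $u\in E_k$ solves \eqref{E}. The function $F(\chi u)$ is symmetric, $\Z^2$-periodic and of class $C^1$, with gradient $v\nabla u$.

\begin{lemma}\label{poh}
For all $\xi$ and $\eta$,
$$\int_0^1F(\chi u)(\xi,s)\,ds=\int_0^1F(\chi u)(s,\eta)\,ds=P .$$
\end{lemma}

\begin{proof}
The derivative of the first integral is $\int_0^1vu_\xi\,d\eta=-\frac12\int_0^1\partial_\eta(u_\xi^2)\,d\eta=0$. The second identity follows by symmetry.
\end{proof}

For a function $\alpha\in L^2_{loc}(\R)$ of period $1/k$, put $\sigma(\xi,\eta)=\alpha(\xi)+\alpha(\eta)$ and
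\begin{equation}\label{q}
q(\alpha)=\langle K(\sigma v),\sigma v\rangle-2\int_QF(\chi u)\,\alpha(\xi)\alpha(\eta).
\end{equation}
This quadratic form is continuous for the norm of $L^2(0,1)$. We write $q(\alpha,\beta)$ for the associated bilinear form.

\begin{lemma}\label{second}
The form $q$ is not negative definite on any subspace of dimension $i(u)+2$.
\end{lemma}

\begin{proof}
Let $\alpha$ be smooth with mean zero. Put $\psi(s)=\int_0^s\alpha$ and
$$\phi=\psi(\xi)u_\xi+\psi(\eta)u_\eta,\qquad w=f'(\chi u)\phi=\psi(\xi)v_\xi+\psi(\eta)v_\eta .$$
Both $\phi$ and $w$ lie in $E_k$. From $u_{\xi\eta}=-v$ we get $\phi_{\xi\eta}=-\sigma v-w$, that is, $\phi+Kw=-K(\sigma v)$. Therefore
$$\mathcal H(w)=\langle\phi+Kw,w\rangle=-\langle\sigma v,Kw\rangle=\langle\sigma v,K(\sigma v)\rangle+\langle\sigma v,\phi\rangle .$$
An integration by parts gives
$$\langle\sigma v,\phi\rangle=-\int_QF(\chi u)\bigl[(\alpha\psi)'(\xi)+(\alpha\psi)'(\eta)+2\alpha(\xi)\alpha(\eta)\bigr].$$
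The first two terms integrate to zero by Lemma \ref{poh}. Hence $\mathcal H(w)=q(\alpha)$.

If $q$ were negative definite on a space of dimension $i(u)+2$, we could take this space to consist of smooth functions. Those of mean zero form a subspace of dimension at least $i(u)+1$. The linear map $\alpha\mapsto w$ is injective on it, and $\mathcal H$ is negative definite on the image. This is a contradiction.
\end{proof}

For the rest of Section \ref{S3}, $f$ is odd and $u\in E_1$, so that $v=f(u)$ and $F(\chi u)=F(u)$. Define
$$B(r,s)=F(s)-F(r)-f(r)(s-r)=\int_r^s\bigl(f(t)-f(r)\bigr)\,dt\ \ge0,$$
$$e(\xi)=\int_0^1(uv)(\xi,\eta)\,d\eta,\qquad d(\xi,a)=\int_0^1B\bigl(u(\xi,\eta),u(a,\eta)\bigr)\,d\eta .$$
By Lemma \ref{poh},
\begin{equation}\label{d}
d(\xi,a)=e(\xi)-\int_0^1v(\xi,\eta)u(a,\eta)\,d\eta .
\end{equation}
Thus $d(\xi,a)+d(\xi,a+1)=2e(\xi)$, and so $0\le d(\xi,a)\le2e(\xi)$. Young's inequality $|sv|\le F(s)+uv-F(u)$ and the symmetry of $uv$ give
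\begin{equation}\label{young}
|s|\int_0^1|v(\xi,\eta)|\,d\xi\le F(s)+e(\eta)-P\qquad\text{for all }s,\eta\in\R .
\end{equation}
We shall also need the inequality
\begin{equation}\label{two}
|s-s'|\,\Bigl|f(r)-f\Bigl(\frac{s+s'}2\Bigr)\Bigr|\le2B(r,s)+2B(r,s').
\end{equation}
To see it, let $s<s'$ and $m=(s+s')/2$. If $r\le m$, restrict the integral defining $B(r,s')$ to $[m,s']$. If $r\ge m$, restrict the one defining $B(r,s)$ to $[s,m]$.

\begin{lemma}\label{int}
Let $I=[a,b]$ and $I'$ be subintervals of $[0,1]$, and extend their indicator functions periodically. Then
\begin{equation}\label{qI}
q(\one_I)\le-\int_I\bigl(d(\xi,a)+d(\xi,b)\bigr)\,d\xi+2u(a,b)^2
\end{equation}
and
\begin{equation}\label{qII}
|q(\one_I,\one_{I'})|\le\int_{I'}\nu_I,\qquad\text{where }\nu_I=10e+F(u(a,\cdot))+F(u(b,\cdot)).
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in[0,1]$ let $\bar\xi$ be the nearest point of $I$, and put
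$$Z(\xi,\eta)=u(\bar\xi,\eta)-\tfrac12u(a,\eta)-\tfrac12u(b,\eta).$$
Since $Z(1,\eta)=-Z(0,\eta)$, this defines a continuous element of $X$. It satisfies $Z_\xi=\one_I(\xi)u_\xi$, and hence $K(\one_I(\xi)v)=-Z$. Exchanging $\xi$ and $\eta$ in half of the terms, we find
$$q(\one_I,\one_{I'})=-2\int_Q\bigl(\one_{I'}(\xi)+\one_{I'}(\eta)\bigr)vZ-2\int_{I\times I'}F(u).$$
By \eqref{d}, $2\int_0^1vZ\,d\eta=d(\xi,a)+d(\xi,b)-2d(\xi,\bar\xi)$. An integration by parts gives
$$\int_0^1vZ\,d\xi=\int_Iu_\xi u_\eta\,d\xi=\int_I\bigl(uv+\tfrac12(u^2)_{\xi\eta}\bigr)\,d\xi .$$
Therefore
\begin{align*}
q(\one_I,\one_{I'})={}&-\int_{I'}\bigl(d(\xi,a)+d(\xi,b)-2d(\xi,\bar\xi)\bigr)\,d\xi-2\int_{I\times I'}\bigl(uv+F(u)\bigr)\\
&-\int_{I'}\partial_\eta\bigl(u(b,\eta)^2-u(a,\eta)^2\bigr)\,d\eta .
\end{align*}
For $I'=I$ we have $d(\xi,\bar\xi)=0$, and the last term equals $2u(a,b)^2$ because $u$ is antisymmetric. This proves \eqref{qI}. In general, each of the first two terms has modulus at most $4\int_{I'}e$. By \eqref{grad} and \eqref{young}, $|\partial_\eta u^2|\le F(u)+e(\eta)$. This proves \eqref{qII}.
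\end{proof}

\subsection{A universal estimate}
The next proposition is the core of the paper.

\begin{proposition}\label{univ}
There is an absolute constant $M_*$ such that, if $f$ is regular and odd and a solution $u\in E_1$ of \eqref{E} satisfies \eqref{star}, then $F(\tau)\le M_*\tau^2$.
\end{proposition}

\begin{proof}
Suppose that $F(\tau)/\tau^2\to\infty$ along a sequence of such triples $(f,u,\tau)$. We mostly omit its index $n$. Choose $A\in(0,\tau]$ with $F(A)=P$, and replace $u$ by $u/A$ and $f$ by $f(A\,\cdot)/A$. This does not change $\mathcal H$, and we obtain
$$F(1)=P\to\infty,\qquad\int_0^1e\le4P,\qquad i(u)\le2 .$$
Lemma \ref{poh} with Jensen's inequality, and \eqref{young} with $s=1$, give for every $\eta$
\begin{equation}\label{lines}
\int_0^1|u(\xi,\eta)|\,d\xi\le1,\qquad\int_0^1|v(\xi,\eta)|\,d\xi\le e(\eta).
\end{equation}
For $N\in\N$ divide $[0,1]$ into the \emph{blocks} $W_j=[\frac{j-1}N,\frac jN]$ and put
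$$D_j=\max_{s\in W_j}\int_{W_j}d(\xi,s)\,d\xi,\qquad x_j=\frac{ND_j}P,\qquad\theta_n(N)=\frac1N\sum_{j=1}^N\sqrt{x_j}.$$
Since $d\le2e$, the mean of the $x_j$ is at most $8$. Passing to a diagonal subsequence, we may assume that $\theta(N)=\lim_n\theta_n(N)$ exists for each $N$. We shall see that the index bound forces $\inf_N\theta(N)=0$, and that the equation forbids this.

\textbf{Step 1.} \emph{We have $\inf_N\theta(N)=0$.}
Assume that $\theta(N)>2\delta>0$ for all $N$. We claim the following. If $N\ge32/\delta^2$ and $n$ is large depending on $N$, then for every function $\nu\ge0$ with $\int_0^1\nu\le126P$ there is an interval $I\subset[0,1]$ with
\begin{equation}\label{claim}
q(\one_I)\le-\frac{\delta^2P}{4N},\qquad\int_I\nu\le C_\delta\frac PN,
\end{equation}
where $C_\delta$ depends only on $\delta$.

Let $p$ be the proportion of indices $j$ with $x_j\ge\delta^2$. The Cauchy--Schwarz inequality gives $2\delta\le\delta+\sqrt{8p}$, so $p\ge\delta^2/8$. At least $\delta^2N/16$ of these indices satisfy $1<j<N$. For one of them, the integral of $\nu$ over $W_{j-1}\cup W_j\cup W_{j+1}$ is at most $C_\delta P/N$. Let $s\in W_j$ realize $D_j$. By \eqref{lines} there are $a\in W_{j-1}$ and $b\in W_{j+1}$ with $|u(a,s)|\le N$ and $|u(b,s)|\le N$. One of the intervals $I=[a,s]$, $I=[s,b]$ satisfies $\int_Id(\xi,s)\,d\xi\ge\delta^2P/(2N)$. By \eqref{qI}, $q(\one_I)\le-\delta^2P/(2N)+2N^2$. Since $P\to\infty$, the claim follows.

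Fix $32/\delta^2\le N_1<N_2<N_3<N_4$ with $C_\delta\sqrt{N_j/N_{j+1}}<\delta^2/12$, and take $n$ large. Choose $I_1,\dots,I_4$ successively, applying \eqref{claim} with $N=N_l$ and $\nu=\sum_{j<l}\nu_{I_j}$. This is allowed because $\int_0^1\nu_I\le42P$ for every $I$. By \eqref{qII}, the functions $\alpha_l=(N_l/P)^{1/2}\one_{I_l}$ satisfy
$$q(\alpha_l)\le-\frac{\delta^2}4,\qquad|q(\alpha_j,\alpha_l)|\le C_\delta\sqrt{N_j/N_l}<\frac{\delta^2}{12}\quad(j<l).$$
The matrix $(q(\alpha_j,\alpha_l))$ is therefore negative definite, contrary to Lemma \ref{second}.

\textbf{Step 2.} \emph{Deviation from affine functions.}
Divide $[0,1]$ into \emph{cells} $S$ of length $\ell$, where $1/\ell$ is a multiple of $N$. Fix $\eta_0$ and put $y=u(\cdot,\eta_0)$. Let $y_S$ be the affine function which agrees with $y$ at the ends of $S$. We claim that
\begin{equation}\label{dev}
\Delta(\eta_0):=\ell\sum_S\max_S|y-y_S|\le\sqrt{8\ell P}\ \theta_n(N).
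\end{equation}
In each cell $S=[s_0,s_1]$ choose a point $s=(1-\vartheta)s_0+\vartheta s_1$ where the maximum is attained, and put
$$g_S(\eta)=u(s,\eta)-(1-\vartheta)u(s_0,\eta)-\vartheta u(s_1,\eta).$$
Then $g_S'=-(1-\vartheta)\int_{s_0}^sv\,d\xi+\vartheta\int_s^{s_1}v\,d\xi$. This expression does not change when a constant is subtracted from $v$. Fix a block $W_j$ and put $Y=\sum_{S\subset W_j}|g_S|$ and $V=\sum_{S\subset W_j}|g_S'|$. We obtain
$$V(\eta)\le\min_{c\in\R}\int_{W_j}|v(\xi,\eta)-c|\,d\xi .$$
By \eqref{two}, any two points $a,b\in W_j$ therefore satisfy
$$\int_0^1|u(a,\eta)-u(b,\eta)|\,V(\eta)\,d\eta\le2\int_{W_j}\bigl(d(\xi,a)+d(\xi,b)\bigr)\,d\xi\le4D_j .$$
Each $g_S$ is a convex combination of two such differences, and $W_j$ contains $1/(N\ell)$ cells. Hence $\int_0^1YV\le4D_j/(N\ell)$.

Now put $\rho(\eta)=\int_{\eta_0}^\eta V$. We have $Y\ge Y(\eta_0)-\rho$ on $[\eta_0,\eta_0+1]$. Also $\rho(\eta_0+1)\ge2Y(\eta_0)$, because $g_S(\eta_0+1)=-g_S(\eta_0)$. As $YV$ has period one, it follows that
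$$\int_0^1YV\ge\int_0^{Y(\eta_0)}\bigl(Y(\eta_0)-\rho\bigr)\,d\rho=\tfrac12Y(\eta_0)^2 .$$
Thus $\ell\,Y(\eta_0)\le\sqrt{8\ell D_j/N}$. Summation over $j$ gives \eqref{dev}.

\textbf{Step 3.} \emph{The contradiction.}
By Step 1 we can fix $N_0$ with $\theta(N_0)<1/6$. Put $\Lambda=2^{10}N_0^2$. Let $N\in\N$ be arbitrary, and choose cell lengths $\ell=\ell_n$ such that $1/\ell$ is a multiple of $N$ and $\ell P\to\Lambda$.

Let $\Gamma$ be the union of the cells with $\int_Se\le32\ell P$. Its complement $\Gamma^c$ in $[0,1]$ has measure at most $1/8$. By Lemma \ref{poh}, the integral of $F(u)$ over $[0,1]\times\Gamma^c$ is at most $P/8$. Consequently
\begin{equation}\label{half}
\int_\Gamma F(u(a,\eta))\,d\eta\ge P/2
\end{equation}
for all $a\in[0,1]$ outside a set of measure at most $1/4$. For large $n$, at least half of the blocks of length $1/N_0$ have $x_j\le1/9$. So we can choose such a block $W$ and a point $a\in W$ which satisfies \eqref{half}.

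Let $\zeta\ge0$ be the symmetric tent function supported on $W$ with integral one. Then $\zeta\le2N_0$ and $|\zeta'|\le4N_0^2$. Put
$$y(\eta)=u(a,\eta)=-u(\eta,a),\qquad z(\eta)=\int_W\zeta'(\xi)u(\xi,\eta)\,d\xi .$$
The equation gives $z'=\int_W\zeta v\,d\xi$. By \eqref{lines}, $|z|\le4N_0^2$ and $|z'|\le2N_0e$. Multiply the pointwise inequality $F(y)\le vy+B(u,y)$ by $\zeta(\xi)$ and integrate over $W\times\Gamma$. Since $2N_0\int_Wd(\xi,a)\,d\xi\le2P/9$, we get
\begin{equation}\label{quarter}
\int_\Gamma z'y\,d\eta\ge P/4 .
\end{equation}

On each cell $S\subset\Gamma$ we have
$$\int_Sz'(y-y_S)\le64N_0\,\ell P\max_S|y-y_S| .$$
An affine function satisfies $\max_S|y_S|\le\frac4\ell\int_S|y_S|$. Integrating by parts, we find
$$\int_Sz'y_S\le4\|z\|_\infty\max_S|y_S|\le\frac{64N_0^2}\ell\int_S|y_S| .$$
Moreover $\sum_S\int_S|y_S|\le1+\Delta(a)$ by \eqref{lines}. Hence \eqref{quarter} yields
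$$\frac14\le64N_0\Delta(a)+\frac{64N_0^2}{\ell P}\bigl(1+\Delta(a)\bigr).$$
Insert \eqref{dev} and let $n\to\infty$. Since $64N_0^2/\Lambda=1/16$, we obtain
$$\frac3{16}\le65N_0\sqrt{8\Lambda}\ \theta(N).$$
Here $N$ is arbitrary, while $N_0$ and $\Lambda$ are fixed. This contradicts Step 1.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Take $M=\max\{M_*,1300\}$ and put $\tilde f=\pi^2k^{-2}f$. Its primitive satisfies
$$\tilde F(\pm\tau_0)\le\frac{\pi^2}{20}\tau_0^2<\frac12\tau_0^2,\qquad\tilde F(\pm\tau)\ge\pi^2M\tau^2>12800\,\tau^2 .$$
So Corollary \ref{cor} applies to $\tilde f$ in the space $E_1$. For large $n$ and $\lambda\ge10/11$, the primitive of the regular odd function $\lambda\tilde f_n$ exceeds $M_*\tau^2$ at $\tau$. By Proposition \ref{univ}, case (b) cannot occur. Hence \eqref{E} for $\tilde f$ has a solution $u\in E_1$ with $\mathcal I(u)\ge\tau_0^2/2$. By (T2) it gives a solution of \eqref{W} whose mean action is at least $k^2\tau_0^2/(2\pi^2)\ge k^2\tau_0^2/20$.\qed

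\section{Multiplicity}\label{S4}

We begin with the necessity of $(f_2)$, which does not use oddness.

\begin{lemma}\label{nec}
If $(f_1)$ holds and $(f_2)$ fails, then for all large $k$ the mean action is bounded above on the set of solutions of \eqref{W} with $T=2\pi/k$.
\end{lemma}

\begin{proof}
There is $C_0$ with $|f(s)|\le C_0(1+|s|)$. Let $u$ be a solution and $v=f(u)$, so that $v^2\le C_0|v|+C_0uv$. The coefficients of $u$ and $v$ in the basis $\sin(jx)e^{iklt}$, with $j\ge1$ and $l\in\Z$, satisfy $(k^2l^2-j^2)u_{jl}=v_{jl}$. Every positive value of $k^2l^2-j^2$ is at least $2k-1$. Integrating over $(0,\pi)\times(0,T)$, we get
$$\int uv\le\frac1{2k-1}\int v^2,\qquad\text{hence}\qquad\Bigl(1-\frac{C_0}{2k-1}\Bigr)\int v^2\le C_0\int|v| .$$
If $2k-1>C_0$, this bounds $\int v^2$, and therefore $\int uv$ and $\mathcal A(u)$ from above.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
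Lemma \ref{nec} shows that (ii) implies (i). Assume (i). Since $F(2s)\ge sf(s)$, we have $\limsup_{s\to+\infty}F(s)/s^2=\infty$. For every $k$ with $k^2\ge20F(1)$ we can therefore apply Theorem \ref{T1} with $\tau_0=1$ and a suitable $\tau$. We get a solution of period $2\pi/k$ with mean action at least $k^2/20$. If $T=\pi a/b$ with $a,b\in\N$, this solution is $T$-periodic whenever $2b$ divides $k$. This proves (ii).\qed

\section{Free vibrations without symmetry}\label{S5}

When $f$ is not odd, the factor $\chi$ destroys the convexity used in \eqref{qI}. Under $(f_3)$ we can combine the form $q$ with a second family of test functions.

\begin{proposition}\label{univ2}
For all $k\in\N$ and $L\ge2$ there is a constant $M(k,L)$ with the following property. If $f$ is regular and satisfies $(f_3)$, and a solution $u\in E_k$ of \eqref{E} satisfies \eqref{star} for some $\tau\ge1$, then $F(\tau)\le M(k,L)\tau^2$.
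\end{proposition}

\begin{proof}
Suppose that $F(\tau)/\tau^2\to\infty$ along a sequence, whose index $n$ we omit.

\textbf{Step 1.} \emph{Normalization.}
Choose $A\in(0,\tau]$ with $F(A)=P$. Put $h(s)=Af(As)/P$ and $H(s)=\int_0^sh$. Then $H(1)=1$, so $h(\frac12)\le2$ and $h(1)\ge1$. Moreover
$$|h(2s)|\le L\bigl(\varepsilon+|h(-s)|\bigr),\qquad\varepsilon=A/P\le\tau^2/P\to0 .$$
Applying this twice gives $|h(4s)|\le C(1+|h(s)|)$. It follows that $h$ is bounded on bounded sets, uniformly in $n$. We also have $H(s)\ge\frac34|s|\,|h(s/4)|$, and $|h(-1)|\ge1/(2L)$ for large $n$. Therefore
$$|s|+|h(s)|\le C\bigl(1+H(s)\bigr)\qquad\text{for all }s\in\R .$$
Replace $u$ by $u/A$ and $f$ by $f(A\,\cdot)/A$. After this change $f=Ph$, $P\to\infty$, $\int_Quv\le4P$ and $i(u)\le2$. By Lemma \ref{poh} and \eqref{grad},
\begin{equation}\label{lip}
\sup_\eta\int_0^1|u(\xi,\eta)|\,d\xi\le C,\qquad\|\nabla u\|_\infty\le CP .
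\end{equation}

\textbf{Step 2.} \emph{We have $\liminf\|v\|_1/P>0$.}
Otherwise $\|v\|_1=o(P)$ along a subsequence. Fix smooth nonnegative functions $\alpha_1,\dots,\alpha_{16}$ of period $1/k$ which have disjoint supports and are orthonormal in $L^2(0,1)$. Let $\alpha$ be a unit vector in their span. Differentiation shows that
$$K(\alpha(\xi)v)=-\alpha(\xi)u+\frac12\int_{\xi-1}^\xi\alpha'(s)u(s,\eta)\,ds .$$
By \eqref{lip} and symmetry, $|K(\sigma v)+\sigma u|\le C$. Since $uv\ge F(\chi u)$, formula \eqref{q} and Lemma \ref{poh} give
$$\frac{q(\alpha)}P\le-2-4\,\mathcal T(\alpha)+o(1),\qquad\mathcal T(\alpha)=\frac1P\int_QF(\chi u)\,\alpha(\xi)\alpha(\eta),$$
uniformly in $\alpha$. The symmetric matrix of $\mathcal T$ in the basis $(\alpha_j)$ has nonnegative trace. Its eigenvalues are at most $1$, by Lemma \ref{poh} and the Cauchy--Schwarz inequality. Hence at least four of them are not less than $-1/4$, for otherwise the trace would be less than $3-13/4$. On the span of the corresponding eigenvectors, $q$ is negative definite for large $n$. This contradicts Lemma \ref{second}.

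\textbf{Step 3.} \emph{The coefficient $a=f'(\chi u)$ has large mass.}
For every measurable set $\Omega\subset Q$ and every $t>0$,
$$\int_\Omega\frac{|v|}P\le|\Omega|\max_{[-t,t]}|h|+\frac4t .$$
So the functions $|v|/P$ are uniformly integrable. Along a subsequence they converge weakly in $L^1(Q)$ to a function $b\ge0$, and $b\not\equiv0$ by Step 2. On the other hand, $v/P=-u_{\xi\eta}/P$ tends to zero in the sense of distributions, by \eqref{lip}. We claim that
\begin{equation}\label{mass}
\int_Sa\to\infty\qquad\text{for every square $S\subset Q$ with }\int_Sb>0 .
\end{equation}
Indeed, $|\nabla v|/P\le Ca$ by \eqref{lip}. If $\int_Sa$ were bounded along a subsequence, then $v/P$ would be bounded in $W^{1,1}(S)$. It would converge to zero strongly in $L^1(S)$, which is impossible.

\textbf{Step 4.} \emph{Three negative directions.}
The operator $K$ has infinitely many negative eigenvalues on $X$. So there are $c>0$ and a three dimensional space $\mathcal Y$ of continuous functions in $X$ such that
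$$\int_Qy=0,\qquad\langle Ky,y\rangle\le-2c\|y\|_\infty^2\qquad(y\in\mathcal Y).$$
Fix an integer $N\ge1/c$, and a density point $(\xi_0,\eta_0)\in Q$ of $\{b>0\}$ with $k(\xi_0-\eta_0)\notin\Z$. Let $S$ be a small square centred at this point, with sides parallel to the axes. Divide $Q$ and $S$ in the same way into $N^2$ equal squares $Q_{jl}$ and $S_{jl}$. If $S$ is small enough, \eqref{mass} applies to every $S_{jl}$. For $y\in\mathcal Y$ define $w_0\in X$ by
$$w_0=\sum_{j,l}\Bigl(\int_{Q_{jl}}y\Bigr)\frac{a\,\one_{S_{jl}}}{\int_{S_{jl}}a}\qquad\text{on }Q .$$
Then $\int_Sw_0=0$, and $\int_Qw_0^2/a=o(1)\|y\|_\infty^2$ by \eqref{mass}.

On $Q\times Q$ the kernel of $K$ is $\frac14\sgn(\xi-\xi')\sgn(\eta-\eta')$. It takes the same constant value on $Q_{jl}\times Q_{j'l'}$ and on $S_{jl}\times S_{j'l'}$, unless $j=j'$ or $l=l'$. There are at most $2N^3$ exceptional pairs. Each contributes at most $\frac14N^{-4}\|y\|_\infty^2$ in modulus to $\langle Ky,y\rangle$, and likewise to $\langle Kw_0,w_0\rangle$. Hence
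$$\langle Kw_0,w_0\rangle\le\langle Ky,y\rangle+N^{-1}\|y\|_\infty^2\le-c\|y\|_\infty^2 .$$

Finally we symmetrize, setting
$$w(\xi,\eta)=\sum_{j=0}^{k-1}\Bigl[w_0\bigl(\xi+\tfrac jk,\eta+\tfrac jk\bigr)-w_0\bigl(\eta+\tfrac jk,\xi+\tfrac jk\bigr)\Bigr]\in E_k .$$
Since $k(\xi_0-\eta_0)\notin\Z$ and $S$ is small, the $2k$ terms are supported, modulo $\Z^2$, on squares whose projections to each axis are pairwise disjoint modulo $\Z$. The kernel \eqref{K} is therefore constant on the product of any two different squares. As $\int_Sw_0=0$, all cross terms in $\mathcal H(w)$ vanish. The symmetries preserve $a$ and commute with $K$, so
$$\mathcal H(w)=2k\Bigl(\int_Q\frac{w_0^2}a+\langle Kw_0,w_0\rangle\Bigr)\le2k\bigl(o(1)-c\bigr)\|y\|_\infty^2 .$$
The map $y\mapsto w$ is linear. Thus $i(u)\ge3$ for large $n$, a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T3}.}
By Lemma \ref{nec}, (ii) implies (i). Assume (i), and take $s_j$ with $|s_j|\to\infty$ and $f(s_j)/s_j\to\infty$. By $(f_3)$ we also have $|f(-s_j)|/|s_j|\to\infty$. Since $F(2s)\ge sf(s)$, it follows that
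$$\limsup_{\tau\to+\infty}\frac{\min\{F(\tau),F(-\tau)\}}{\tau^2}=\infty .$$
Put $\tilde f=\pi^2f$, which satisfies $(f_3)$ with the constant $\tilde L=\pi^2L$. By monotonicity its truncations $g_n$ satisfy $(f_3)$ with the same constant. By \eqref{approx}, the functions $\lambda\tilde f_n$ with $0<\lambda\le1$ satisfy it with the constant $3\tilde L$.

Let $k>2\max\{\tilde F(1),\tilde F(-1)\}$ and $\tau_0=1$. Choose $\tau>1$ with
$$\tilde F(\pm\tau)>\max\bigl\{12800\,k^2,\ 2M(k,3\tilde L)\bigr\}\,\tau^2 .$$
Then Corollary \ref{cor} applies to $\tilde f$ in $E_k$, and Proposition \ref{univ2} rules out case (b) for large $n$. By (T1), problem \eqref{W} has a solution of period $2\pi/k$ with mean action at least $k/(2\pi^2)$. For $T=\pi a/b$ we let $k$ run through the large multiples of $2b$ and obtain (ii).\qed

\end{document}
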